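\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\def\d{\partial}
\def\tilde{\widetilde}

\begin{document}
\title[Lifespan for the inviscid Boussinesq system]
{Two-sided bounds for the lifespan of the inviscid Boussinesq system with small temperature}
\author{Claude}
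\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the lifespan of two-dimensional inviscid Boussinesq flows whose initial temperature has size $\eps$ in the critical Besov norm. We prove the lower bound $(\pi/\fm-o(1))\log\log(1/\eps)$, where $\fm$ is the oscillation of the initial vorticity. In a half-plane, this bound is attained, constant included. In the second part of the paper, we construct solutions in the whole plane, with vorticity of norm at most one, which blow up before time $C(\log\log(1/\eps))^2$.
\end{abstract}

\maketitle

\section*{Introduction}

The velocity $u$, pressure $P$ and relative temperature $\theta$ of a planar perfect fluid driven by buoyancy obey the \emph{inviscid Boussinesq system}
\begin{equation}\label{eq:B}
\left\{\begin{array}{l}
\d_t\theta+u\cdot\nabla\theta=0,\\[1ex]
\d_tu+u\cdot\nabla u+\nabla P=\theta e_2,\\[1ex]
\div u=0.
\end{array}\right.
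\end{equation}
Here the fluid domain $D$ is either $\R^2$ or the half-plane $\{x_1>0\}$, with $u_1=0$ on the vertical wall.

For $\theta\equiv0$ these are the Euler equations, whose smooth solutions are global. One thus expects a long lifespan $T^*$ if $\theta_0$ is small. Let $\omega:=\d_1u_2-\d_2u_1$, fix $1<r<\infty$ and set $\cX:=B^0_{\infty,1}\cap L^r$. R.~Danchin \cite{D} proved that, in $\R^2$,
\begin{equation}\label{eq:D}
T^*\geq\frac1{C\|\omega_0\|_{\cX}}\log\biggl(1+\frac12\log\biggl(1+\frac{C\|\omega_0\|_{\cX}^2}{\|\nabla\theta_0\|_{\cX}}\biggr)\biggr).
\end{equation}
Other long-time existence results are given in \cite{BLMN,Pan}, and in \cite{LXY} for axisymmetric flows with small swirl. As far as we know, \eqref{eq:D} has not been improved.

In the opposite direction, blow-up is known in a half-plane \cite{CH}, for $C^{1,\alpha}$ data in the plane \cite{EP} and, very recently, for smooth data on the torus \cite{CHX} and in the plane (see \cite[Theorem 1.4]{SWZ}). Rescaling such a solution so that $\|\nabla\theta_0\|_{\cX}=\eps$ gives a lifespan of order $\eps^{-1/2}$. We know of no better upper bound in the literature.

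\medbreak
The aim of this paper is to show that the double logarithm is really there.

In the first section, we replace the factor $1/(C\|\omega_0\|_\cX)$ in \eqref{eq:D}, as $\eps\to0$, by $\pi/(\sup\omega_0-\inf\omega_0)$ (Theorem \ref{th:lower}). We then show that strong stretching by an Euler flow can be converted into blow-up. In the half-plane, this gives a smooth Euler flow with $\|\omega_0\|_{L^\infty}=1$ such that the shortest lifespan among its perturbations of size $\eps$ is
$$
\Bigl(\frac\pi2+o(1)\Bigr)\log\log\frac1\eps
$$
(Theorem \ref{th:half}).

The second section deals with the whole plane, where no wall helps the stretching. We prove (Theorem \ref{th:plane}) that
\begin{equation}\label{eq:two}
c\log\log\frac1\eps\leq\inf\bigl\{T^*:\ \|\omega_0\|_\cX\leq1,\ \|\nabla\theta_0\|_\cX\leq\eps\bigr\}\leq C\Bigl(\log\log\frac1\eps\Bigr)^2,
\end{equation}
the first inequality being \eqref{eq:D}. We do not determine the exact exponent in \eqref{eq:two}. This question is related to the problem of double exponential growth for Euler flows without boundary \cite{KS}, which is still open for finite energy solutions (see \cite{CZ}). Note also that our singular solutions have the critical regularity $B^1_{\infty,1}$. This is allowed in \cite{D}, but we do not claim that they are smooth.

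The Appendix contains the Besov estimates that we need and the proof of a gluing lemma.

\medbreak
Several of our ideas come from earlier work. Plane waves on affine flows go back to Kelvin, see \cite{CC}. Cascades of such waves, including the return of the vorticity to zero, were developed in \cite{CLM,AB,CHX}. The use of a one-sided bound on the pressure Hessian along a cascade is due to \cite{OA}. In the half-plane we rely on the Euler flow built by A.~Zlato\v s \cite{Z} after \cite{KS}, and our constant comes from his growth rate $2/\pi$. Section \ref{s:plane} uses the Orr mechanism and echoes (see \cite{Va}), and a superposition of well separated scales in the spirit of \cite{BL}.

\medbreak
We use the following notation.
\begin{itemize}
\item $c$ and $C$ are positive constants that may vary from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Matrices carry the operator norm.
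\item $x^\perp:=(-x_2,x_1)$, $a\wedge b:=a^\perp\cdot b$, $(a\otimes b)x:=(b\cdot x)a$, and $\cK(x):=x^\perp/(2\pi|x|^2)$.
\item $\|f\|_\bA:=\|\widehat f\|_{L^1}$. This algebra norm controls the $B^0_{\infty,1}$ norm, and is invariant under translations and invertible linear changes of variables.
\item Data $(\theta_0,u_0)$ are \emph{admissible} if they belong to $B^1_{\infty,1}\cap W^{1,r}$, with $u_0$ divergence-free and tangent to $\d D$. We denote by $T^*$ the lifespan in that space. A solution is \emph{smooth} if, in addition, it belongs to every $H^k$.
\end{itemize}

\section{The inviscid Boussinesq system}

We first prove the lower bound. Next, we give a sufficient condition for blow-up, which we finally apply in the half-plane.

\subsection{Lower bounds for the lifespan}

\begin{theorem}\label{th:lower}
Let $\bar u_0\not\equiv0$ be an admissible velocity with vorticity $\bar\omega_0$. Set $\fm:=\sup\bar\omega_0-\inf\bar\omega_0$ if $D=\R^2$, and $\fm:=2\|\bar\omega_0\|_{L^\infty}$ in the half-plane. For any $\kappa>\fm/\pi$ there is a constant $C$ such that, for small $\eps$, all admissible data with
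\begin{equation}\label{eq:small}
\|\omega_0-\bar\omega_0\|_\cX+\|\nabla\theta_0\|_\cX\leq\eps
\end{equation}
satisfy $T^*\geq\kappa^{-1}\log\log(1/\eps)-C$.
\end{theorem}

\begin{proof}
Let $V(t):=\int_0^t\|\nabla u\|_{L^\infty}$. Given a small $\delta>0$, choose a Lipschitz function $f_0$ with $\|f_0-\bar\omega_0\|_\cX\le\delta$, and let $f$ be its transport by $u$. Assume that $\eps\le\delta$, and consider times for which
\begin{equation}\label{eq:boot}
\int_0^t\|\nabla\theta\|_\cX\,d\tau\le\delta.
\end{equation}
As $\d_t\omega+u\cdot\nabla\omega=\d_1\theta$, Estimates \eqref{eq:E1} and \eqref{eq:E2} of the Appendix show that $\omega-f$ contributes at most $C\delta(1+V)$ to $\|\nabla u\|_{L^\infty}$.

In the half-plane, extend $f$ oddly across the wall. In both cases the oscillation of $f$ is at most $\fm+C\delta$, and $\|\nabla f\|_{L^\infty(D)}\le C_\delta e^V$. Up to a bounded term, $\nabla\cK*f$ is the symmetric matrix ${\rm p.v.}\int\nabla\cK(y)f(\cdot-y)\,dy$. For a unit vector $e$ we have
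$$
e\cdot\nabla\cK(y)e=\frac{\sin2\phi}{2\pi|y|^2},
$$
where $\phi$ is the angle between $e$ and $y$. Subtracting from $f$ the midpoint of its range, we see that the region $e^{-V}<|y|<1$ contributes at most $(\fm+C\delta)V/\pi$. The region $|y|>1$ contributes at most $C\|f_0\|_{L^r}$. In the region $|y|<e^{-V}$, the function $f$ is constant on each side of the wall up to an error $C_\delta e^V|y|$. The integral of the kernel over the intersection of a centered disc and a half-plane is uniformly bounded, so this region contributes at most $C_\delta$.

Hence $V'\le(\fm/\pi+C\delta)V+C_\delta$. For small $\delta$ we get $1+V\le Ce^{\kappa t}$, and then, by \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3},
\begin{equation}\label{eq:exp}
\|\nabla u(t)\|_\cX\le Ce^{\kappa t},\qquad \int_0^t\|\nabla\theta\|_\cX\,d\tau\le\eps\exp(C_1e^{\kappa t}).
\end{equation}
So \eqref{eq:boot} is not saturated, and the solution may be continued, as long as $C_1e^{\kappa t}\le\frac12\log(1/\eps)$.
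\end{proof}

\subsection{Small structures along a trajectory}

Consider a smooth solution and a particle trajectory inside $D$. The values $A(t)$ and $g(t)$ of $\nabla u=(\d_ju_i)$ and $\nabla\theta$ along it satisfy
$$
\operatorname{tr}A=0,\qquad\dot g=-{}^T\!Ag,\qquad H:=e_2\otimes g-\dot A-A^2\ \hbox{ is symmetric},
$$
since $H=\nabla^2P$. We call any such pair $(A,g)$ a \emph{jet}. A \emph{material vector} is a solution of $\dot v=Av$. Then $J:=g\cdot v$ is constant, and $\ddot v=-Hv+Je_2$.

A perturbation $(\vartheta,w)$ of very small scale sees only the jet, and solves
\begin{equation}\label{eq:affine}
\left\{\begin{array}{l}
\d_t\vartheta+(Ax+w)\cdot\nabla\vartheta+g\cdot w=0,\\[1ex]
\d_tw+(Ax+w)\cdot\nabla w+Aw+\nabla\pi=\vartheta e_2,\qquad\div w=0.
\end{array}\right.
\end{equation}
This is made precise by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{l:glue}
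Let $(A,g)$ be a jet of a smooth solution on $[0,T]$. Let $(\vartheta_j,w_j)$ be $C^\infty$ compactly supported functions on $[0,T]\times\R^2$, bounded in $L^\infty_t(W^{4,\infty})$, with $\div w_j=0$, which solve \eqref{eq:affine} up to remainders tending to $0$ in $L^\infty_t(H^3)$. Assume that
$$
w_j(t,0)=0,\quad(\nabla w_j,\nabla\vartheta_j)(t,0)=(A',g')(t),\quad\|(\curl w_j,\nabla\vartheta_j)(0)\|_\bA\le c_0.
$$
Then, for any $\delta>0$, some smooth solution on $[0,T]$ has a jet uniformly within $\delta$ of $(A+A',g+g')$. Its data differ from the original ones by a $C^\infty_c$ function of norm at most $Cc_0+\delta$ in $B^1_{\infty,1}$, and at most $\delta$ in $W^{1,r}\cap H^1$. If $\vartheta_j\equiv0$, the initial temperature is unchanged.
\end{lemma}

The main example is that of plane waves. Let $v\ne0$ be a material vector and let $(b,c)$ solve
\begin{equation}\label{eq:bc}
\dot b=cv_2,\qquad\dot c=-Jb/|v|^2.
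\end{equation}
If $\psi\in C_c^\infty(\R)$ is even and $\psi''(0)=1$, then
$$
\vartheta=c\,\psi'(v^\perp\cdot x),\qquad w=b|v|^{-2}\psi'(v^\perp\cdot x)\,v
$$
solve \eqref{eq:affine}. Indeed, $v^\perp\cdot x$ is transported by $Ax$, the quadratic terms vanish, and what remains of the momentum equation is parallel to $v^\perp$, hence is a gradient. Multiply $\vartheta$, the pressure and the stream function by a cut-off at scale $j$ transported by $Ax$. The remainders and their derivatives are $O(1/j)$ on a set of area $O(j)$. So Lemma \ref{l:glue} applies, with $c_0\le C(|b|+|c||v|)(0)$ and the new jet
$$
\bigl(A+b|v|^{-2}v\otimes v^\perp,\ g+cv^\perp\bigr).
$$
We call this operation \emph{adding a wave along $v$}, and we call $|b|+|c||v|$ the \emph{size} of the wave.

Most of our waves have the form $b=|v|^2\dot\tau$, $c=-J\tau$, where
\begin{equation}\label{eq:tau}
\frac d{dt}\bigl(|v|^2\dot\tau\bigr)=-Jv_2\tau.
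\end{equation}
The material vectors of the new jet are then
\begin{equation}\label{eq:newv}
w+\tau\,(v\wedge w)\,v,\qquad w\hbox{ a material vector of the old jet},
\end{equation}
and they have the same constant $J$ as $w$. In particular $v$ is unchanged. Hence $H$ is modified by a symmetric matrix that annihilates $v$. Its other eigenvalue is its trace, namely
\begin{equation}\label{eq:h}
h=-\tau Jv_1-2\dot\tau\,v\wedge\dot v.
\end{equation}

\subsection{From stretching to blow-up}

\begin{proposition}\label{p:trigger}
Let $L$ be larger than some absolute constant and let $\sigma:=L^{100}$. Consider a smooth Euler flow in $D$ with initial vorticity $\bar\omega_0$, one of its jets $(A,0)$, times $0<T_0<T_1\le L$, and a material vector $v$ with $|v(T_1)|=1$. Assume that
\begin{gather*}
|A|\le L\quad\hbox{and}\quad|A_{12}-A_{21}|+|v_2|\le\sigma^{-20}\quad\hbox{on }[0,T_1],\\
|v|\le\sigma^{-2}\quad\hbox{on }[0,T_0],\qquad\int_{T_0}^{T_1}|A|\,dt\le\frac52\log\sigma.
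\end{gather*}
Then there are admissible data satisfying \eqref{eq:small} with $\eps=C\sigma^2|v(0)|+e^{-L}$, for which $T^*\le T_1$.
\end{proposition}

The proof is an iteration of the Rayleigh--Taylor instability. The time $T_0$ is fixed throughout.

\begin{definition}
A jet is \emph{$\sigma$-unstable} on $[0,T']$ if $\sigma^{-9/10}<T'-T_0<\sigma$ and:
\begin{itemize}
\item[(U1)] on $[T_0,T']$, $|A|+|g|<\sigma^3$, and $|w(t)|<\sigma^3|w(t')|$ for all $t,t'$ and all material vectors $w\neq0$;
\item[(U2)] for some $\kappa>\sigma^{-10}$ and all $\eta\in H^1_0(T_0,T';\R^2)$,
$$\int\bigl(|\dot\eta|^2-H\eta\cdot\eta\bigr)\,dt\geq\kappa\int|\eta|^2\,dt;$$
\item[(U3)] on $[T'-\sigma^{-9/10},T']$, $|A|<\sigma^{1/2}$ and $|g+\sigma^2e_2|<\sigma^{7/4}$.
\end{itemize}
\end{definition}

These conditions are open for uniform convergence of jets. For (U2), integrate the term $\dot A\eta\cdot\eta$ by parts and note that the form is coercive in $H^1_0$.

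\begin{lemma}\label{l:step}
There are absolute constants $\sigma_0$ and $k\geq2$ with the following property. If $\sigma\ge\sigma_0$, any jet that is $\sigma$-unstable on $[0,T']$ becomes $\sigma^k$-unstable on $[0,T'']$, for some $T''\le T'$, after adding three successive waves of size at most $\exp(-\sigma^{1/20})$ at time $T_0$.
\end{lemma}

\begin{proof}
We shall fix a small absolute constant $\beta>0$, and $o(1)$ refers to the limit $\sigma\to\infty$. Set $s:=\beta\sigma(t-T')$ and $N:=\beta\sigma^{1/10}$, so that (U3) holds for $-N\le s\le0$. A prime denotes $d/ds$. We write material vectors as $v=(X,\beta Y)$ and set $j:=-J/(\beta\sigma^2)$.

\smallbreak\noindent\emph{Step 1: growth of a wave.}
Assume that the current jet satisfies (U1) with $\sigma^C$ in place of $\sigma^3$, and (U2) with $\kappa\ge\sigma^{-10}/2$. Let $\sigma^{-C}\le|v|\le\sigma^C$, and let $\tau$ solve \eqref{eq:tau} with $\tau(T_0)=0<\dot\tau(T_0)$. Taking $\eta=\phi v$ in (U2), and using $|Jv_2|\le\sigma^C$, we get
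$$
\int\bigl(|v|^2\dot\phi^2-Jv_2\phi^2\bigr)\,dt\ge\sigma^{-C}\|\phi\|_{H^1}^2\qquad\hbox{for }\phi\in H^1_0(T_0,T').
$$
Apply this on $[T_0,t]$ to the difference between $\tau$ and its affine interpolant. It follows that $\tau>0$ on $(T_0,T']$ and that
\begin{equation}\label{eq:mono}
\sup_{[T_0,t]}(\tau+|\dot\tau|)\le\sigma^C\tau(t)\qquad\hbox{if }t\ge T_0+1/\sigma.
\end{equation}
The function $Z:=|v|^2\tau'/\tau$ solves
\begin{equation}\label{eq:ric}
Z'=jY-Z^2/|v|^2.
\end{equation}
Suppose that
\begin{equation}\label{eq:range}
\tfrac12\le|v|^2\le3\quad\hbox{and}\quad\tfrac12\le jY\le2\quad\hbox{on }[-N,s_1],\quad\hbox{where }s_1\ge-N/4.
\end{equation}
By \eqref{eq:mono}, we cannot have $Z\le-1/4$ on all of $[-N+1,-3N/4]$. Moreover, $Z'\geq3/8$ if $|Z|\le1/4$, and $Z'\le2-Z^2/3$. Therefore
\begin{equation}\label{eq:growth}
\tfrac14\le Z\le3\ \hbox{ on }[-N/2,s_1],\qquad\tau+|\dot\tau|\le\sigma^Ce^{-N/48}\tau|_{s=s_1}\ \hbox{ for }s\le-N/2.
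\end{equation}
Here and below, $s\le-N/2$ includes all times back to $T_0$. Finally, \eqref{eq:h} reads
\begin{equation}\label{eq:h2}
h=\beta\sigma^2\tau\Bigl(jX-2\beta^2\frac{\tau'}\tau(XY'-YX')\Bigr).
\end{equation}

\smallbreak\noindent\emph{Step 2: two auxiliary waves.}
Let $v^\pm$ be the material vectors equal to $(1,\pm\beta)$ at time $T'$. By (U3), on $[-N,0]$ their coordinates $(X,Y)$ are $(1,\pm1)+o(1)$ in $C^1$, and $j^\pm=\pm1+o(1)$.

Let $p$ be the solution of Step 1 for $v^+$, normalized by $p|_{s=0}=1$. By \eqref{eq:growth}, $p'/p\asymp1$ on $[-N/2,0]$. In particular $p\le1/10$ for $s\le-s_0$, where $s_0$ is absolute. Add the wave along $v^+$ with $\tau=-p/(2\beta)$. By \eqref{eq:newv}, $v^-$ becomes
$$
\tilde v:=v^-+pv^+,\qquad(X,Y)=(1+p,\,p-1)+o(1).
$$
Since $j^+\tau<0$, Formula \eqref{eq:h2} gives $h\le0$ on $[-N/2,0]$ for small $\beta$. Before that, $|h|\le\sigma^Ce^{-N/48}$. So Step 1 applies to the new jet.

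Let $q$ be the solution of Step 1 for $\tilde v$, normalized by $q|_{s=0}=\lambda$, where $\lambda\in[0,\lambda_1]$ is a parameter. Condition \eqref{eq:range} holds up to $-s_0$, and $-o(1)\le jY\le2$ afterwards. Hence $q'\asymp q$ on $[-N/2,0]$, by \eqref{eq:ric}. Add the wave along $\tilde v$ with $\tau=q/(2\beta)$. Then $v^+$ becomes
$$
v:=v^++q\tilde v,\qquad(X,Y)=\bigl(1+q(1+p),\,1-q(1-p)\bigr)+o(1).
$$
Since $j^-\tau\le0$, we have the same bounds on $h$, and Step 1 applies once more.

\smallbreak\noindent\emph{Step 3: choice of $\lambda$.}
Let $z$ be the solution of Step 1 for $v$, and let $Z$ be the corresponding solution of \eqref{eq:ric}. It is continuous in $(\lambda,s)$. Condition \eqref{eq:range} holds as long as $q\le1/10$. In particular $Z\ge1/4$ on $[-N/2,0]$ if $\lambda=0$.

Now take $\lambda=\lambda_1$. The function $q$ goes from $1/10$ to $4$ in a bounded time, during which $Z'\le2$. From then until $-s_0$, that is, for a time at least $c\log\lambda_1-C$, we have $Z'\le jY\le-2$. We may thus fix an absolute $\lambda_1$, independent of $\beta$, for which $Z(-s_0)<0$.

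Choose the least $\lambda$ for which $Z$ vanishes in $[-N/2,0]$, and let $s_*$ be a zero. Then $Z\ge0$ on $[-N/2,0]$ and $s_*\ge-C$. At $s=0$ we have $jY>0$, so a zero there would force $Z<0$ just before. Hence $s_*$ is an interior minimum, and \eqref{eq:ric} gives
\begin{equation}\label{eq:double}
z'(s_*)=0\quad\hbox{and}\quad Y(s_*)=0.
\end{equation}

\smallbreak\noindent\emph{Step 4: the main wave.}
Let $T''$ be the time corresponding to $s_*$, and $\tilde\sigma:=\sigma^k$. Add the wave along $v$ for which $\tau$ is a negative multiple of $z$ and $cv^\perp=-\tilde\sigma^2e_2$ at time $T''$. This is possible by \eqref{eq:double}, as $J<0<X$.

On $[-N/2,s_*]$, the quantities $z'/z$, $X$, $Y$, $X'$, $Y'$ are bounded independently of $\beta$, and $X\ge1/2$. We now fix $\beta$ so small that $h\le0$ there for all three waves. For $s\le-N/2$, their sizes and their values of $|h|$ are at most $\sigma^{C+2k}e^{-N/48}$. This gives the bound at time $T_0$, and (U2).

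On $[T_0,T'']$, the last wave has size at most $C\tilde\sigma^2$, and $|\tau|\le C\tilde\sigma^2$. So (U1) follows from \eqref{eq:newv} if $k$ is large enough.

Finally, \eqref{eq:double} gives $b(T'')=0$ and $|v_2|\le C\sigma|t-T''|$. By \eqref{eq:bc}, for $0\le T''-t\le\tilde\sigma^{-9/10}$ we get
$$
|b|\le C\sigma\tilde\sigma^2|t-T''|^2\le C\sigma\tilde\sigma^{1/5}.
$$
Before the last wave was added, we had $|A|\le C\sigma$ and $|g|\le C\sigma^2$ on that interval. Hence $|A|<\tilde\sigma^{1/2}$ for the new jet, and $\dot g=-{}^T\!Ag$ yields $|g+\tilde\sigma^2e_2|\le C\tilde\sigma^{8/5}$. This proves (U3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trigger}]
On $[T_0,T_1]$ we have $\sigma^{-5/2}\le|v|\le\sigma^{1/2}$. So $v_1$ does not vanish there, and we may assume that it is positive. Add the wave along $v$ with $c\equiv-\sigma^2$ and $b(0)=0$. Its initial size is $\sigma^2|v(0)|$, and $|b|\le\sigma^{-17}$.

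We claim that the new jet, for which $g=-\sigma^2v^\perp$, is $\sigma$-unstable on $[0,T_1]$. We have $T_1-T_0\ge1/L$, and (U1) and (U3) are immediate. Let $S$ be the symmetric part of the new matrix $A$ and let $2\Omega$ be its vorticity, so that $|\Omega|\le\sigma^{-16}$. An integration by parts gives
$$
\int\bigl(|\dot\eta|^2-H\eta\cdot\eta\bigr)=\int\bigl(|\dot\eta-S\eta|^2-\Omega^2|\eta|^2+\sigma^2(v_1\eta_2^2-v_2\eta_1\eta_2)\bigr).
$$
By Gronwall's lemma, $\int|\eta|^2\le4\sigma^5L^2\int|\dot\eta-S\eta|^2$. This proves (U2).

Lemma \ref{l:glue} now provides a smooth solution $(\theta^1,u^1)$ with a $\sigma$-unstable jet, such that $|A|+|g|\le L+2$ on $[0,T_0]$. We build inductively smooth solutions $(\theta^n,u^n)$ with $\sigma_n$-unstable jets on $[0,T_n]$, where $\sigma_1=\sigma$, $\sigma_{n+1}=\sigma_n^k$ and $T_{n+1}\le T_n$. To do so, we insert the three waves of Lemma \ref{l:step} one after the other by Lemma \ref{l:glue}. This is legitimate because a wave with given initial values depends continuously on the jet, and the required conditions are open.

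As long as $|A|+|g|\le2L$ on $[0,T_0]$, System \eqref{eq:bc} shows that these waves have size at most $e^{3L^2}\exp(-\sigma_n^{1/20})$ on that interval. The sum over $n$ is less than $e^{-2L}$. So the bound by $2L$ persists, and the data converge to admissible data in $H^1$ that satisfy \eqref{eq:small}.

Since $\|\nabla\theta^n(T_n)\|_{L^\infty}>\sigma_n$, the function $\theta^n(T_n)$ is at some distance $d_n>0$ in $L^2$ from the set of $\sigma_n$-Lipschitz functions. We choose all later modifications of the data with total $L^2$ norm less than $d_n/n$. Suppose that the solution $(\theta,u)$ with the limit data is Lipschitz on $[0,T_1]$. The $L^2$ estimate for the difference of two solutions involves only the Lipschitz norm of one of them. It gives $\|\theta(T_n)-\theta^n(T_n)\|_{L^2}\le Cd_n/n$. Hence $\|\nabla\theta(T_n)\|_{L^\infty}>\sigma_n$ for large $n$, a contradiction.
\end{proof}

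\begin{remark}\label{r:smooth}
The smooth solutions $(\theta^n,u^n)$ also satisfy \eqref{eq:small}, and their temperature gradients become arbitrarily large before time $T_1$. So, even for smooth data, \eqref{eq:small} implies no a priori Lipschitz bound on $[0,T_1]$.
\end{remark}

\subsection{Optimality in the half-plane}

\begin{theorem}\label{th:half}
Let $D=\{x_1>0\}$. There is a vorticity $\bar\omega_0\in C^\infty_c(\overline D)$ with $\|\bar\omega_0\|_{L^\infty}=1$ such that the infimum $T(\eps)$ of the lifespans of all admissible data satisfying \eqref{eq:small} obeys
$$
\lim_{\eps\to0}\frac{T(\eps)}{\log\log(1/\eps)}=\frac\pi2\cdotp
$$
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{th:lower} with $\fm=2$.

For the upper bound, we use the Euler flow constructed in \cite[Theorem 1.1 and Section 3]{Z}, with the two coordinates exchanged. Its initial vorticity is in $C_c^\infty(\overline D)$, is odd in $x_2$, and takes values in $[0,1]$ for $x_2>0$. There are positive functions $\alpha$ and $\delta$ such that
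$$
\bar\omega(t)=1\ \hbox{ on }\{\alpha(t)\delta(t)<x_2<\alpha(t)/e,\ 0<x_1<x_2\},
$$
and $t^{-1}\log\log(1/\delta(t))\to2/\pi$. The origin is a stagnation point, at which $\nabla\bar u=\diag(\gamma,-\gamma)$ with
$$
\gamma(t)=\frac4\pi\int_{x_1,x_2>0}\frac{x_1x_2}{|x|^4}\,\bar\omega(t,x)\,dx\ge c\log\frac1{\delta(t)}-C.
$$
So $\gamma>0$ and $\gamma(t)\ge e^{(2/\pi-o(1))t}$. Also $\gamma(t)\le Ce^t$, by \eqref{eq:exp}.

Let $T_1$ be large and $L:=2Ce^{T_1}$. Set $v(t):=\exp(-\int_t^{T_1}\gamma)\,e_1$, and define $T_0$ by $\int_{T_0}^{T_1}\gamma=\frac94\log\sigma$. The inequalities of Proposition \ref{p:trigger} then hold strictly at the origin. Hence they also hold along the trajectory of an interior point of the symmetry axis that is close enough to the origin. We obtain $T(\eps)\le T_1$ with $\eps=\exp(-e^{(2/\pi-o(1))T_1})$.
\end{proof}

\section{The case of the whole plane}\label{s:plane}

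From now on, $D=\R^2$. The main result of this part is the following.

\begin{theorem}\label{th:plane}
There is a constant $C$, depending only on $r$, such that for all small $\eps$ there are admissible data with
$$
\|\omega_0\|_\cX\le1,\qquad\|\nabla\theta_0\|_\cX\le\eps\qquad\hbox{and}\qquad T^*\le C\Bigl(\log\log\frac1\eps\Bigr)^2.
$$
\end{theorem}

It is a consequence of a statement on the Euler equations.

\begin{proposition}\label{p:euler}
For every large integer $n$, there is an Euler flow with $u_0\in C_c^\infty(\R^2)$ and $\|\omega_0\|_\cX\le Cn$ which satisfies the hypotheses of Proposition \ref{p:trigger} with $T_1\le Cn$, $L\ge2^n$ and $|v(0)|\le e^{-L}$.
\end{proposition}

Indeed, Proposition \ref{p:trigger} then gives data with $\|\omega_0\|_\cX\le Cn$, $\|\nabla\theta_0\|_\cX\le\exp(-2^{n-1})$ and $T^*\le Cn$. Theorem \ref{th:plane} follows on replacing $(\theta,u)$ by $(\lambda^2\theta,\lambda u)(\lambda t,x)$ with $\lambda=1/(Cn)$. The same rescaling shows that planar Euler flows with $\|\omega_0\|_\cX\le1$ can stretch by a factor $\exp\exp(c\sqrt t)$ in time $t$, the flow depending on $t$.

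\smallbreak
Here is the idea of the proof. A small vortex of norm $a$ normally contributes $O(a)$ to the velocity gradient. Suppose, however, that the ambient flow has stretched some vector by a factor $e^{C\ell}$ and then contracted it. Two waves of negligible amplitude can then reshape the vortex so that it contributes $a\ell$. We use this gain to produce a stretching and a contraction with a larger value of $\ell$, in a bounded time and with a bounded increase of $\|\omega_0\|_\cX$. This is repeated $n$ times.

\subsection{Attainable velocity gradients}

Fix $T>0$. Let $\cR(c)$ be the closure in $C([0,T])$ of the set of matrices $A$ that are jets of Euler flows with $u_0\in C_c^\infty$ and $\|\omega_0\|_\cX\le c$. We have three rules.
\begin{itemize}
\item[(R1)] For any constant $\gamma_0>0$, $\diag(\gamma_0,-\gamma_0)\in\cR(C\gamma_0)$.
\item[(R2)] If $A\in\cR(c)$, $v\neq0$ is a material vector and $b\in\R$, then $A+b|v|^{-2}v\otimes v^\perp\in\cR(c+C|b|)$.
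\item[(R3)] Let $A\in\cR(c)$, and let $\varpi$ solve $\d_t\varpi+(Ax+\cK*\varpi)\cdot\nabla\varpi=0$, with $\varpi_0\in C_c^\infty$ even and of zero mean. Then $A+\nabla\cK*\varpi(\cdot,0)\in\cR(c+C\|\varpi_0\|_\bA)$.
\end{itemize}

For (R1), apply Lemma \ref{l:glue} to the zero solution and to the steady stream function $-\gamma_0\sin x_1\sin x_2$, multiplied by $\chi_j(x):=(\log j)^{-1}\int_j^{j^2}\chi(x/z)\,dz/z$. Here $\chi$ is a standard even cut-off. The functions $\chi_j$ are bounded in $\bA$, and $\nabla\chi_j\to0$ in every $H^k$.

Rule (R2) is a wave without temperature. Formula \eqref{eq:newv} holds for it, with $\dot\tau=b/|v|^2$.

In (R3), $\varpi$ is global by the usual theory of the 2D Euler equations. Its stream function is even and is $O(|x|^{-2})$, so we may cut it off and apply Lemma \ref{l:glue}. For both (R2) and (R3), one argues first on the true jets that approximate $A$, and then uses the continuous dependence on $A$.

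\medbreak
In what follows, $\ell$ is a large parameter, and we always assume that
\begin{equation}\label{eq:standing}
T\le\ell,\qquad|A|\le\ell^2,\qquad\rho\le\ell^{-10}.
\end{equation}
We set $\gamma:=A_{11}$, and say that $A$ is \emph{$\rho$-hyperbolic} on $[t_1,T]$ if $\gamma\ge1$ and $|A_{12}|,|A_{21}|\le\rho\gamma$ on that interval. The cone $|x_2|\le\rho|x_1|$ is then invariant forward in time, and the cone $|x_1|\le\rho|x_2|$ is invariant backward. So, given a primitive $s$ of $\gamma$, there are material vectors $v_\pm$ with $v_+\wedge v_-=1$ and
\begin{equation}\label{eq:vpm}
v_+=e^{s}(e_1+O(\rho)),\qquad v_-=e^{-s}(e_2+O(\rho))\qquad\hbox{on }[t_1,T].
\end{equation}

The next definition involves a large absolute constant $K$, to be fixed in Lemma \ref{l:site}.

\begin{definition}
A \emph{hairpin of size $\ell$} on $[0,t_1]$ is a pair of material vectors with $f_1\wedge f_2=1$, whose lengths $m_1,m_2$ satisfy on $[0,t_1]$, for some $t_*\in(0,t_1)$:
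\begin{itemize}
\item[(H1)] $m_1m_2\le e^\ell$;
\item[(H2)] $m_2(t)\le e^\ell m_2(t')$ whenever $t'$ lies between $t$ and $t_*$;
\item[(H3)] $m_2(0)\le e^{-K\ell}$ and $m_2(t_*)\ge e^{K\ell}$;
\item[(H4)] at time $t_1$, $1\le m_j\le e^\ell$, and each $f_j$ makes an angle at most $\pi/4$ with the horizontal axis.
\end{itemize}
It is \emph{robust} if (H1)--(H4) remain true when each $f_j$ is modified by at most $m_j/10$.
\end{definition}

\subsection{Creating a hairpin}

\begin{lemma}\label{l:kick}
Let $A\in\cR(c)$ be $\rho$-hyperbolic on $[t_a,T]$, with $\int_0^{t_a}|A|\le\ell/100$. Let $t_a<t_*<t_2\le T$ and $1\le\Gamma\le\ell$ be such that $\gamma\le\Gamma$ on $[t_*,t_*+1/\Gamma]$ and
$$
\int_{t_a}^{t_*}\gamma\ge2\int_{t_*}^{t_2}\gamma\ge6K\ell.
$$
Define $t_1$ by $\int_{t_1}^{t_2}\gamma=8\ell$. Then some $\tilde A\in\cR(c+C\Gamma)$ has a robust hairpin of size $\ell$ on $[0,t_1]$, with $|\tilde A-A|\le C\Gamma$ on $[0,T]$ and $|\tilde A-A|\le e^{-\ell/6}$ on $[t_1,T]$.
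\end{lemma}

\begin{proof}
Take $s(t_*)=0$ in \eqref{eq:vpm}, and set $s:=s(t_a)$ on $[0,t_a]$. Define $t_0$ by $\Lambda:=s(t_0)=s(t_1)-\ell/10$. Then $\Lambda\ge2K\ell$ and $s(0)\le-2\Lambda$. In this proof, $\lesssim$ hides a power of $\ell$, and $E:=e^{\ell/100}$. With $\xi:=v_++v_-$, we have on $[0,T]$
$$
|v_\pm|\lesssim Ee^{\pm s},\qquad E^{-1}e^{|s|}\lesssim|\xi|\lesssim Ee^{|s|}.
$$

Add a wave along $\xi$ with $\tau(t)=b\int_0^t|\xi|^{-2}$, where $b$ is such that $\tau(t_0)=1+e^{-2\Lambda}$. The bound on $\gamma$ near $t_*$ gives $0<b\le C\Gamma$. The vector $v_+$ becomes
$$
\eta:=(1-\tau)v_+-\tau v_-,\qquad\eta\wedge\xi=1.
$$
We have $\tau\lesssim E^2e^{2s}$ on $[0,t_*]$, and $|1-\tau|\lesssim e^{-2s}$ on $[t_*,t_0]$. Hence $|\eta|\lesssim E^3e^{-|s|}$ on $[0,t_0]$. On $[t_0,T]$ we have $e^{-2\Lambda}\le\tau-1\lesssim e^{-2\Lambda}$, so that $e^{s-2\Lambda}\lesssim|\eta|\lesssim e^{s-2\Lambda}$.

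Next, add the wave along $\eta$ with amplitude $-b$. The vector $\xi$ becomes
$$
\tilde\xi:=\xi+\tilde\tau\eta,\qquad\tilde\tau(t):=-b\int_{t_*}^t|\eta|^{-2}.
$$
Since $|\eta|\ge1/|\xi|$, we get $|\tilde\tau|\lesssim E^2e^{2|s|}$ and $|\tilde\xi|\lesssim E^5e^{|s|}$ on $[0,t_0]$. On $[t_0,T]$ we have $0\le-\tilde\tau\lesssim e^{2\Lambda}$. There, the coefficient $1+\tilde\tau(1-\tau)$ of $v_+$ in $\tilde\xi$ is at least $1$ and is $\lesssim1$, while the coefficient of $v_-$ is $\lesssim e^{2\Lambda}$.

Set $f_1:=-e^{-\Lambda}\tilde\xi$ and $f_2:=e^\Lambda\eta$. Then $f_1\wedge f_2=1$, so $m_1m_2\ge1$, and
$$
m_1\le e^{\ell/4}e^{|s|-\Lambda},\qquad m_2\le e^{\ell/4}e^{\Lambda-|s|}\qquad\hbox{on }[0,t_1].
$$
This gives (H1)--(H3) with room to spare. At time $t_1$, both vectors are almost horizontal, and their lengths are $e^{\ell/10}$ up to powers of $\ell$. This gives (H4).

On $[t_1,T]$, the angle between the directions of $\xi$ and $\eta$ is $\lesssim e^{2\Lambda-2s}\le e^{-\ell/5}$. So the two waves cancel there up to $e^{-\ell/6}$.
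\end{proof}

\subsection{Using a hairpin}

The following lemma is the heart of the construction. We set $\Theta(x):=1/(1+e^{-4x})$.

\begin{lemma}\label{l:site}
If $K$ is a large enough absolute constant, the following holds for large $\ell$, with $a:=e^{-K\ell/2}$ and $\delta:=2a\ell/\pi^2$. Let $A\in\cR(c)$ have a hairpin $(f_1,f_2)$ of size $\ell$ on $[0,t_1]$, and be $\rho$-hyperbolic on $[t_1,T]$. Let $s(t):=\int_{t_1}^t\gamma$, and let $t'<t''$ satisfy $7\ell\le s(t')<s(t'')\le20\ell$. Define $\varsigma:=0$ on $[0,t_1)$ and
$$
\varsigma(t):=\Theta\bigl(s(t)-s(t')\bigr)-\Theta\bigl(s(t)-s(t'')\bigr)\quad\hbox{on }[t_1,T].
$$
Then, for either sign, there is $\tilde A\in\cR(c+Ca)$ such that
\begin{equation}\label{eq:site}
\tilde A-A=\pm\delta\varsigma\bigl(\diag(1,-1)+O(\rho)\bigr)+O(ae^{-4\ell})\quad\hbox{on }[0,T].
\end{equation}
Moreover, $\tilde A$ has material vectors with $\tilde f_1\wedge\tilde f_2=1$ and $|\tilde f_j-f_j|\le ae^{-\ell}m_j$ on $[0,t_1]$.
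\end{lemma}

\begin{proof}
We denote by $B$ any quantity bounded by $e^{C\ell}$, with $C$ absolute and \emph{independent of $K$}. Thus $Ba\le e^{-100\ell}$ once $K$ is large. We use the coordinates $y$ defined by $x=y_1f_1(t)+y_2f_2(t)$.

\smallbreak\noindent\emph{Step 1: geometry.}
Choose $t_0\in(0,t_*)$ with $m_2(t_0)=1$. By (H1), (H2) and (H4), we have $m_2\le e^\ell$ on $[0,t_0]$ and $m_1\le e^{2\ell}$ on $[t_0,t_1]$. By (H4) and \eqref{eq:vpm}, $m_j\asymp m_j(t_1)e^s$ on $[t_1,T]$. Since $m_1m_2\ge1$, it follows that
\begin{equation}\label{eq:ratio}
m_2/m_1\le B\ \hbox{ on }[0,t_0]\cup[t_1,T],\qquad m_1/m_2\le B\ \hbox{ on }[t_0,T].
\end{equation}
By \eqref{eq:standing}, $|\log m_j|\le2\ell^3$, and $m_j$ varies by a bounded factor in time $\ell^{-2}$. So (H1) and (H3) give
$$
I_2:=\int_0^{t_0}m_2^{-2}\ge a^{-2},\qquad I_1:=\int_{t_0}^{t_1}m_1^{-2}\ge a^{-2}.
$$

Consider the four material vectors
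$$
w_{1,2}:=v_-\pm e^{-2s(t'')}v_+,\qquad w_{3,4}:=v_-\pm e^{-2s(t')}v_+,
$$
and write $w_i=\lambda_i(f_2+\kappa_if_1)$. Evaluating at $t_1$, we find $|\lambda_i|=|f_1\wedge w_i|\asymp m_1(t_1)$. Moreover $|w_i\wedge w_j|\le2e^{-14\ell}$, and $|w_i|\ge ce^{s-40\ell}$ on $[t_1,T]$. Hence
\begin{equation}\label{eq:kappa}
|\kappa_i|\le e^{2\ell},\quad|\kappa_i-\kappa_j|\le e^{-13\ell},\quad|f_2+\kappa_if_1|\ge ce^{-42\ell}m_1\ \hbox{ on }[t_1,T].
\end{equation}

\smallbreak\noindent\emph{Step 2: the data.}
Let $h:=e^{-70\ell}$, $W:=e^{3\ell}$ and $R:=e^{\ell^4}$. Fix an even function $\chi\in C_c^\infty(-1,1)$ of zero mean that equals $1$ on $[-\frac12,\frac12]$. Set $\zeta(z):=\chi(z)-\chi(e^\ell z)$, so that $\int_0^\infty\zeta\,dz/z=\ell$. We choose two more smooth functions, whose derivatives of any fixed order are at most $B$:
\begin{itemize}
\item an odd function $\Psi$, supported in $h/2\le|z|\le2W$ and equal to $\pi/2$ on $[h,W]$, with $|\Psi|+|z\Psi'|\le C$;
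\item a $2\pi$-periodic function $k$, with values in $[\min\kappa_i,\max\kappa_i]$, that equals $\kappa_i$ on the $i$-th quarter of $[0,2\pi]$ outside a set of measure $h$.
\end{itemize}
Let $\phi_2:=h\Psi$. Let $\phi_1$ be an odd function, supported in $e^{-\ell}/8\le|z|\le4$, that equals $zk(|z|/h)$ for $e^{-\ell}/4\le|z|\le2$ and is obtained by cutting off this expression. In the coordinates $y$, the initial vorticity is $\varpi_0:=P_0+c_1+c_2$, where
\begin{gather*}
P_0:=a\,\chi(y_1/W)\,\zeta(y_2)\cos(y_2/h),\\
c_1:=-I_1^{-1}\phi_1'(y_2)\chi(y_1/R),\qquad c_2:=I_2^{-1}\phi_2'(y_1)\chi(y_2/R).
\end{gather*}
It is even, has zero mean, and vanishes for $|y|\le h/2$. Furthermore, $\|P_0\|_\bA\le Ca$ and $\|c_j\|_\bA\le Ba^2$. So (R3) applies, at a cost $Ca$.

\smallbreak\noindent\emph{Step 3: the flow.}
In the coordinates $y$, the vorticity is transported by a field $U$ with $|U_1|\le m_2|\cK*\varpi|$ and $|U_2|\le m_1|\cK*\varpi|$. Let $\Phi_t$ be its flow. We argue as long as no particle has moved by more than $W$. The conclusion \eqref{eq:flow} will show that this is always so. Then $c_1$, $c_2$ and $P_0$ stay in $\Sigma_1$, $\Sigma_2$ and $\Sigma_1\cap\Sigma_2$ respectively, where
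$$
\Sigma_1:=\{|y_2|\le e^{4\ell},\,|y_1|\le2R\},\qquad\Sigma_2:=\{|y_1|\le e^{4\ell},\,|y_2|\le2R\}.
$$
In the variable $x$, the strip $\Sigma_j$ has width $2e^{4\ell}/m_j$. A vorticity bounded by $1$ and supported in it therefore has a velocity at most $C\ell^4e^{4\ell}/m_j$. The corresponding field $U$ satisfies
\begin{equation}\label{eq:strip}
\begin{array}{ll}
|U_2|\le B,\quad|U_1|\le Bm_2/m_1&\hbox{for a support in }\Sigma_1,\\[.5ex]
|U_1|\le B,\quad|U_2|\le Bm_1/m_2&\hbox{for a support in }\Sigma_2,\\[.5ex]
|U|\le B&\hbox{for a support in }\Sigma_1\cap\Sigma_2.
\end{array}
\end{equation}
Up to $O(e^{C\ell^3}/R)$, the function $c_2$ is the Laplacian in $x$ of $(I_2m_2^2)^{-1}\chi(y_2/R)\int_{-\infty}^{y_1}\phi_2$, and similarly for $c_1$. Hence, up to $O(a)$, the undeformed vorticities $c_2$ and $c_1$ generate the fields
$$
\frac{\phi_2(y_1)\chi(y_2/R)}{I_2m_2^2}\,(0,1)\qquad\hbox{and}\qquad\frac{\phi_1(y_2)\chi(y_1/R)}{I_1m_1^2}\,(1,0).
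$$

On $[0,t_0]$, \eqref{eq:ratio} and \eqref{eq:strip} give $|U_1|\le Ba$, and show that $P_0$ and $c_1$ contribute at most $Ba$ to $U_2$. So $y_1$ is conserved up to $Ba$, and $|c_2\circ\Phi_t^{-1}-c_2|\le Ba/I_2$. As $m_1/m_2\le B/m_2^2$, we get
$$
U_2=\frac{\phi_2(y_1)\chi(y_2/R)+O(Ba)}{I_2m_2^2}+O(Ba).
$$

On $[t_0,t_1]$ the roles are exchanged. Now $|U_2|\le Ba$, and $P_0$ and $c_2$ contribute at most $Ba$ to $U_1$. The function $c_1\circ\Phi_t^{-1}-c_1$ is bounded by $Ba^2$ in $\Sigma_1\cap\Sigma_2$. Elsewhere it is bounded by $Ba/I_1$, because the first shear has not moved the particles with $|y_1|>2W$. Therefore
$$
U_1=\frac{\phi_1(y_2)\chi(y_1/R)+O(Ba)}{I_1m_1^2}+O(Ba).
$$

On $[t_1,T]$, \eqref{eq:ratio} and \eqref{eq:strip} give $|U|\le Ba$.

Let $\alpha_2(t):=I_2^{-1}\int_0^{\min(t,t_0)}m_2^{-2}$. Let $\alpha_1(t):=I_1^{-1}\int_{t_0}^{\min(t,t_1)}m_1^{-2}$ for $t\geq t_0$, and $\alpha_1:=0$ before. Integrating in time, we find that all displacements are $O(e^{2\ell})$ and that, for $|y|\le R/4$,
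\begin{equation}\label{eq:flow}
\Phi_t(y)=\bigl(y_1+\alpha_1\phi_1(y_2+\alpha_2\phi_2(y_1)),\ y_2+\alpha_2\phi_2(y_1)\bigr)+O(Ba).
\end{equation}
So $\varpi$ is supported in $h/4\le|y|\le4R$. With $\tilde y:=y_1-\alpha_1\phi_1(y_2)$, it equals, up to $O(Ba^2)$,
\begin{equation}\label{eq:picture}
a\,\chi(\tilde y/W)\,\zeta\bigl(y_2-\alpha_2h\Psi(\tilde y)\bigr)\cos\bigl(y_2/h-\alpha_2\Psi(\tilde y)\bigr).
\end{equation}

\smallbreak\noindent\emph{Step 4: the velocity gradient at the origin.}
Let $\Pi(w):=w\otimes w/|w|^2$. In polar coordinates, $\nabla\cK(x)=-(2\pi|x|^2)^{-1}\d_\phi\Pi(x)$. Since $\varpi$ is even, this yields
\begin{equation}\label{eq:ray}
E(t):=\nabla\cK*\varpi(t,0)=\frac1\pi\int_\R G(\kappa)\,d_\kappa\Pi(f_2+\kappa f_1),
\end{equation}
where $G(\kappa)$ is the integral of $\varpi$ against $dz/z$ along the ray $y=(\kappa z,z)$, $z>0$. The measure $|d_\kappa\Pi|=|f_2+\kappa f_1|^{-2}d\kappa$ has total mass $\pi$, and its density is at most $m_1^2$.

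We insert \eqref{eq:picture}, replace the argument of $\zeta$ by $z$, and average over the fast variable $\varphi=z/h$. At fixed $\varphi$, the derivative in $z$ of the integrand is $O(a/z^2)$, uniformly in $\kappa$. So these operations cost $O(ahe^\ell)$, and
$$
G(\kappa)=\frac a{2\pi}\int_0^\infty\!\!\int_0^{2\pi}\chi(\tilde y/W)\cos\bigl(\varphi-\alpha_2\Psi(\tilde y)\bigr)\,d\varphi\,\zeta(z)\frac{dz}z+O(ae^{-60\ell}),
$$
where now $\tilde y=z(\kappa-\alpha_1k(\varphi))$. In particular, $|G|\le Ca\ell$.

If $t\le t_0$, then $\alpha_1=0$ and the inner integral vanishes.

Let $t\geq t_0$, so that $\alpha_2=1$. If $\kappa$ is at a distance at least $2he^\ell$ from $\alpha_1[\min\kappa_i,\max\kappa_i]$, then $\Psi(\tilde y)$ may be replaced by a constant $\pm\pi/2$, and $\chi(\tilde y/W)$ varies by $O(e^{-16\ell})$ with $\varphi$. So $G(\kappa)=O(ae^{-15\ell})$. The remaining $\kappa$ fill an interval of length at most $2e^{-13\ell}$. As $m_1\le e^{2\ell}$ on $[t_0,t_1]$, we conclude that
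\begin{equation}\label{eq:early}
|E|\le\delta_0:=ae^{-8\ell}\quad\hbox{on }[0,t_1].
\end{equation}

Let $t\ge t_1$, so that $\alpha_1=1$. On the remaining interval, $\chi(\tilde y/W)=1$, and $\cos(\varphi-\Psi(\tilde y))=\sgn(\tilde y)\sin\varphi$ if $|\tilde y|\geq h$. The integrals of $\sin\varphi$ over the four quarters are $(\epsilon_i)=(1,1,-1,-1)$. Hence, whenever $|\kappa-\kappa_i|\ge2he^\ell$ for all $i$,
$$
G(\kappa)=\frac{a\ell}{2\pi}\sum_i\epsilon_i\sgn(\kappa-\kappa_i)+O(ae^{-15\ell}).
$$
By \eqref{eq:kappa}, the four excluded intervals have $|d_\kappa\Pi|$-measure $O(e^{-19\ell})$. So \eqref{eq:ray} gives
$$
E=\frac{a\ell}{\pi^2}\bigl(\Pi(w_3)+\Pi(w_4)-\Pi(w_1)-\Pi(w_2)\bigr)+O(ae^{-15\ell})\quad\hbox{on }[t_1,T].
$$
Let $n_\pm:=v_\pm/|v_\pm|$ and $\nu:=n_+\cdot n_-=O(\rho)$. For $z>0$ and $q:=z^2/(1+z^2)$, the matrix $\Pi(n_-+zn_+)+\Pi(n_--zn_+)$ equals
$$
\frac{2q\,\Pi(n_+)+2(1-q)\Pi(n_-)-4\nu q(1-q)(n_+\otimes n_-+n_-\otimes n_+)}{1-4\nu^2q(1-q)}\cdotp
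$$
Its derivative in $q$ is $2\diag(1,-1)+O(\rho)$. By \eqref{eq:vpm}, the values of $q$ for the pairs $(w_3,w_4)$ and $(w_1,w_2)$ differ by $\varsigma(1+O(\rho))$. This shows that $E$ has the form \eqref{eq:site} with the plus sign. Changing $P_0$ into $-P_0$ gives the other sign.

\smallbreak\noindent\emph{Step 5: restoring the hairpin.}
Let $\tilde f_1=\alpha f_1+\beta f_2$ be the material vector of $A+E$ that equals $f_1$ at time $t_*$. Then $\dot\alpha=E\tilde f_1\wedge f_2$ and $\dot\beta=f_1\wedge E\tilde f_1$. By (H1) and (H2), $m_1(\tau)\le e^{2\ell}/m_2(t)$ for $\tau$ between $t$ and $t_*$. So \eqref{eq:early} and a continuity argument give, on $[0,t_1]$,
$$
|\alpha-1|\le2\delta_0\ell e^\ell,\qquad|\beta|m_2\le2\delta_0\ell e^{4\ell}m_1.
$$
Set $\tilde A:=A+E+b|\tilde f_1|^{-2}\tilde f_1\otimes\tilde f_1^\perp$. The vector $\tilde f_2:=\alpha^{-1}f_2+\tau\tilde f_1$ satisfies $\tilde f_1\wedge\tilde f_2=1$, and is material for $\tilde A$ if
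$$
\dot\tau=\alpha^{-2}Ef_2\wedge f_2+b|\tilde f_1|^{-2}.
$$
Choose $b$ so that $\tau(0)=\tau(t_1)=0$. By (H1), $|b|\le C\delta_0e^{2\ell}$ and $|\dot\tau|\le C\delta_0e^{2\ell}m_2^2$. Integrate from $0$ if $t\le t_*$, and from $t_1$ otherwise. By (H2) and (H1) we get $|\tau|m_1\le C\delta_0\ell e^{5\ell}m_2$. Together with (R2), this completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:euler}}

Let $Q\ge5$, $C_0$, $C_1$ and $C_2$ be absolute constants, to be fixed in this order, and set
$$
\gamma_0:=C_0n,\qquad\ell_k:=C_1n^2Q^{k-1},\qquad T:=C_2n.
$$
For large $n$ and $k\le n+1$ we have $\ell_k\le Q^{2n}$. Below, $o(1)$ denotes errors that are $O(e^{-n/2})$, even after summation over all the stages. For $k=1,\dots,n$ we construct $A\in\cR(C(n+k))$ and times $t_1<t_2\le C(n+k)$, with $C$ independent of $C_2$, such that, for $\ell=\ell_k$:
\begin{itemize}
\item[(i)] $A$ has a robust hairpin of size $\ell$ on $[0,t_1]$, $\int_0^{t_1}|A|\le C_*K\ell$, and $|A|\le4\ell$ on $[0,T]$;
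\item[(ii)] $A$ is $\rho_k$-hyperbolic on $[t_1,T]$, with $\rho_k\le e^{-n^2}$ and $\gamma\ge\gamma_0-o(1)$;
\item[(iii)] $\int_{t_1}^{t_2}\gamma=8\ell+o(1)$, and $\gamma=\gamma_0+o(1)$ on $[t_2,T]$.
\end{itemize}
Here $C_*$ is an absolute constant that does not depend on $Q$. The constant $C_2$ is chosen so that all the times involved are less than $T$.

For $k=1$, start from (R1) and apply Lemma \ref{l:kick} with $t_a=0$, $\Gamma=\gamma_0$, $t_*=6K\ell_1/\gamma_0$ and $t_2=9K\ell_1/\gamma_0$. This gives $\rho_1\le e^{-\ell_1/6}$.

\smallbreak\noindent\emph{Step 1: two operations.}
Assume (i)--(iii) at stage $k$. Let $[t',t'']\subset[t_2+1,t_2+C]$ be an interval on which $\gamma=\gamma_0+o(1)$. We apply Lemma \ref{l:site} repeatedly with this interval, updating $A$, $s$, $\varsigma$ and the hairpin each time. Let $\mu$ be $\delta$ times the number of applications so far. We shall stop when $\mu$ is at most about $\ell$, that is, after $O(1/a)$ applications. The total cost is then $O(1)$, the relative change of the hairpin is $O(e^{-\ell})$, and the last terms in \eqref{eq:site} add up to $O(e^{-4\ell})$.

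We have $0<\varsigma<1$ on $[t_1,T]$. As long as $s(t'')-s(t')\ge1$, we also have $\varsigma\asymp e^{-4d}$, where $d$ is the distance from $s(t)$ to $[s(t'),s(t'')]$. In one application, $\rho$ is replaced by at most
\begin{equation}\label{eq:rho}
\rho\bigl(1+C\delta\sup(\varsigma/\gamma)\bigr)+Cae^{-4\ell}.
\end{equation}

\emph{Braking.} Take $t''-t'=3$ and the minus sign, and stop when $\mu$ reaches $\gamma_0-2$. Throughout, $\gamma\ge\gamma_0-\mu-o(1)$. Outside $[t',t'']$ we have $\varsigma\le1/2$, hence $\gamma\ge\gamma_0/3$. On the middle third of $[t',t'']$ we have $1-\varsigma\le3e^{-4(\gamma_0-\mu)}$, so that $1\le\gamma\le3$ there at the end. By \eqref{eq:rho}, $\rho$ becomes at most $\ell^C(\rho+e^{-3\ell})$.

\emph{Acceleration.} Take $t''-t'=1$ and the plus sign, and stop when $\mu$ reaches $\ell$. Then $\gamma$ and $d$ do not decrease, up to $o(1)$. So the current value of $\varsigma(t)$ is at most $C$ times any earlier value. It follows that $\gamma\ge c(1+\mu\varsigma)$, whence $\varsigma/\gamma\le C/(1+\mu)$. By \eqref{eq:rho}, $\rho$ again becomes at most $\ell^C(\rho+e^{-3\ell})$. Moreover $c\le\int\varsigma\,dt\le2$. So $\int\gamma$ increases by an amount between $c_*\ell$ and $3\ell$, where $c_*$ is absolute.

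In both operations, we shall have $\gamma\ge\gamma_0/3$ on the two unit intervals adjacent to $[t',t'']$. Beyond these, $\varsigma\le Ce^{-\gamma_0}$. We fix $C_0$ so that $Q^{2n}e^{-\gamma_0}\le e^{-n}$. The operations then change $\gamma$ only by $o(1)$ at a distance at least $1$ from $[t',t'']$.

\smallbreak\noindent\emph{Step 2: the next hairpin.}
Let $N_2:=\lceil3KQ/c_*\rceil$ and $N_1:=\lceil7N_2/c_*\rceil$. After $t_2$, place $N_1$ unit intervals, then one interval of length $3$, and then $N_2$ unit intervals, each preceded and followed by a gap of length $1$. Let $\tilde t_2=t_2+O(1)$ be the end of the last gap.

Brake on the interval of length $3$. Then accelerate on the unit intervals, \emph{from the last one to the first one}. Thanks to this order, at every moment
$$
7\ell\le s(t')<s(t'')\le8\ell+O(\gamma_0)+3\ell\le20\ell,
$$
as Lemma \ref{l:site} requires. The hairpin survives because it is robust.

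Let $t_*$ be the beginning of the middle third of the braking interval, and let $\tilde\ell:=Q\ell$. We now have $\gamma\le4$ on $[t_*,t_*+1]$, and
$$
6K\tilde\ell\le2\int_{t_*}^{\tilde t_2}\gamma\le\int_{t_1}^{t_*}\gamma\le CK\tilde\ell,
$$
with $C$ independent of $Q$. Fix $Q:=200C_*K$, so that $\int_0^{t_1}|A|\le\tilde\ell/100$. Lemma \ref{l:kick}, applied with $\tilde\ell$, $t_a=t_1$ and $\Gamma=4$, gives (i)--(iii) at stage $k+1$, at a cost $O(1)$.

It remains to check the bound on $\rho$. With a constant $C$ independent of $C_1$, we have
$$
\rho_{k+1}\le\ell_k^C(\rho_k+e^{-3\ell_k})+Ce^{-\ell_{k+1}/6}.
$$
Hence, during the whole construction, $\rho\le e^{Cn^2}e^{-\ell_1/6}$. This is less than $e^{-n^2}$ if $C_1$ is large, which justifies \eqref{eq:standing} and the above $o(1)$ terms.

\smallbreak\noindent\emph{Step 3: conclusion.}
After stage $n$, perform the accelerations of Step 2 once more, without braking and without Lemma \ref{l:kick}. Let $L:=Q\ell_n$, $T_1:=\tilde t_2$ and $v:=v_+/|v_+(T_1)|$. Then $A\in\cR(Cn)$, $|A|<L$, and
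$$
\int_0^{t_1}|A|\le L/100,\qquad\int_{t_1}^{T_1}\gamma\ge3KL.
$$
So $|v|<e^{-L}$ on $[0,t_1]$, and $|v_2|\le Ce^{-n^2}$ on $[t_1,T_1]$. The vorticity $A_{21}-A_{12}$ is constant in time, and is at most $2Le^{-n^2}$ in absolute value. Since $\sigma=L^{100}\le e^{Cn}$, these bounds are much smaller than $\sigma^{-20}$. Define $T_0$ by $\int_{T_0}^{T_1}\gamma=\frac94\log\sigma$. All the inequalities of Proposition \ref{p:trigger} now hold strictly. Therefore they hold for a true Euler flow whose jet is close enough to $A$. \qed

\appendix
\section{}

We collect here the Besov estimates used in Theorem \ref{th:lower}, and prove Lemma \ref{l:glue}.

\medbreak
Let $u$ be divergence-free and tangent to $\d D$, and let $V(t):=\int_0^t\|\nabla u\|_{L^\infty}$. Suppose that $\d_tf+u\cdot\nabla f=F$ and $\d_t\theta+u\cdot\nabla\theta=0$. Then
\begin{align}
\|\nabla u\|_\cX&\le C\|\omega\|_\cX,\label{eq:E1}\\
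\|f(t)\|_\cX&\le C\Bigl(\|f(0)\|_\cX+\int_0^t\|F\|_\cX\Bigr)(1+V(t)),\label{eq:E2}\\
\|\nabla\theta(t)\|_\cX&\le C\|\nabla\theta(0)\|_\cX\exp\Bigl(C\int_0^t\|\nabla u\|_\cX\Bigr).\label{eq:E3}
\end{align}
In $\R^2$, these are the estimates on which \eqref{eq:D} rests (see \cite{D} and \cite[Chapters 3 and 7]{BCD}). The second one is due to M.~Vishik \cite{V} and to T.~Hmidi and S.~Keraani \cite{HK}. They yield local well-posedness for admissible data, and continuation as long as $\omega$ and $\nabla\theta$ are bounded in $\cX$.

In the half-plane, the spaces are defined by restriction, and the three estimates reduce to the previous case as follows.
\begin{itemize}
\item For \eqref{eq:E2}, extend $u$ by mirror symmetry. The extension is Lipschitz, is divergence-free, and preserves $D$.
\item For \eqref{eq:E3}, extend $\theta(0)$ and the stream function by a higher order reflection, which is bounded in Besov spaces \cite[Section 2.9]{T}.
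\item For \eqref{eq:E1}, extend $\omega$, solve the Poisson equation in $\R^2$, and subtract the harmonic extension of the trace of the solution. For the dyadic block $\Delta_j\omega$ with $j\ge0$, this correction is $O(2^{(i-2)j}\|\Delta_j\omega\|_{L^\infty})$ in $W^{i,\infty}$ for $i=0,3$. By interpolation it is $O(\|\Delta_j\omega\|_{L^\infty})$ in $B^2_{\infty,1}$. The low frequencies and the $L^r$ norm are handled by the Calder\'on--Zygmund inequality.
\end{itemize}
The local theory in the half-plane then follows from these estimates in the usual way.

\begin{proof}[Proof of Lemma \ref{l:glue}]
Let $x(t)$ be the trajectory. For $0<\mu\le1$, the dilation $(\theta^\mu,u^\mu):=\mu^{-1}(\theta,u)(t,\mu x)$ preserves the system, the domain and the jet. Consider the approximate solution
$$
(\theta^\mu,u^\mu)(t,x)+(\vartheta_j,w_j)\bigl(t,x-x(t)/\mu\bigr).
$$
For fixed $j$ and small $\mu$, the second term is supported inside $D$. By Taylor's formula, as $\mu\to0$ the remainder in \eqref{eq:B} differs from that in \eqref{eq:affine} by a term that tends to $0$ in $H^3$. Moreover, the gradient of the approximate solution is bounded in $W^{3,\infty}$, uniformly in $j$ and $\mu$.

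Let $(\theta',u')$ be the difference between the exact solution with the same data and the approximate one. Set
$$
\mathcal E:=\|\theta'\|_{H^3}+\|u'\|_{L^2}+\|\curl u'\|_{H^2}\asymp\|(\theta',u')\|_{H^3}.
$$
We use the energy estimate for $u'$ and the transport estimates for $\theta'$ and $\curl u'$. There is no boundary term, since the velocity is tangent to $\d D$. We get
$$
\dot{\mathcal E}\le C(\mathcal E+\mathcal E^2)+C\|\hbox{remainder}\|_{H^3},
$$
with $C$ independent of $j$ and $\mu$. Taking $j$ large and then $\mu$ small, we see that the exact solution exists on $[0,T]$, and that $(\theta',u')$ is arbitrarily small in $H^3\subset C^1$. As $w_j(t,0)=0$, its trajectory starting from $x(0)/\mu$ stays arbitrarily close to $x(t)/\mu$. This gives the statement on the jet.

Undoing the dilation, we find that the data have been modified by $\mu(\vartheta_j,w_j)(0,(x-x(0))/\mu)$. The $\bA$ norm of the gradient of this function does not depend on $\mu$, whereas its norms in $L^\infty$, $W^{1,r}$ and $H^1$ tend to $0$ with $\mu$.
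\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Alp\"oge and T. Buckmaster, \emph{Blowup for the Boussinesq equations with smooth forcing}, preprint, 2026.

\bibitem{BLMN} H. Bae, M. Lopes Filho, A. Mazzucato and H. Nussenzveig Lopes, \emph{Long-time existence for the 2D ideal Boussinesq and the 2D density-dependent Euler equations}, arXiv:2507.18244.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BL} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. \textbf{201} (2015), 97--157.

\bibitem{CH} J. Chen and T. Y. Hou, \emph{Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary}, Comm. Math. Phys. \textbf{383} (2021), 1559--1667.

\bibitem{CHX} Chen, Hou and Xiang, \emph{On finite-time blow-up of the 2D inviscid Boussinesq equations}, preprint, 2026, as described in \cite{SWZ}.

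\bibitem{CZ} X. Chen and Z. Zhang, \emph{Double exponential growth for the Euler equation on the whole plane}, arXiv:2611.11705.

\bibitem{CLM} D. C\'ordoba, A. La\'in-Sanclemente and L. Mart\'inez-Zoroa, \emph{Finite-time singularity via multi-layer degenerate pendula for the 2D Boussinesq equation with uniform $C^{1,\sqrt{4/3}-1-\varepsilon}\cap L^2$ force}, Adv. Math. \textbf{480} (2025), 110480.

\bibitem{CC} A. Craik and W. Criminale, \emph{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations}, Proc. Roy. Soc. London Ser. A \textbf{406} (1986), 13--26.

\bibitem{D} R. Danchin, \emph{Remarks on the lifespan of the solutions to some models of incompressible fluid mechanics}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1979--1993.

\bibitem{EP} T. Elgindi and F. Pasqualotto, \emph{From instability to singularity formation in incompressible fluids}, arXiv:2310.19780.

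\bibitem{HK} T. Hmidi and S. Keraani, \emph{Incompressible viscous flows in borderline Besov spaces}, Arch. Ration. Mech. Anal. \textbf{189} (2008), 283--300.

\bibitem{KS} A. Kiselev and V. \v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. \textbf{180} (2014), 1205--1220.

\bibitem{LXY} Z. Li, X. Xiao and L. Yang, \emph{A double-logarithmic lifespan bound for axisymmetric Euler equations with a small initial swirl}, arXiv:2610.25888.

\bibitem{OA} OpenAI, \emph{Finite time blowup for the Euler equation}, preprint, 2026.

\bibitem{Pan} A. Pan, \emph{Remarks on lifespan and continuation criteria of two dimensional incompressible fluid models}, arXiv:2604.15721.

\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{Finite-time blow-up for axisymmetric Euler equations with swirl}, arXiv:2612.10322.

\bibitem{T} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

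\bibitem{Va} J. Vanneste, \emph{Nonlinear dynamics of anisotropic disturbances in plane Couette flow}, SIAM J. Appl. Math. \textbf{62} (2002), 924--944.

\bibitem{V} M. Vishik, \emph{Hydrodynamics in Besov spaces}, Arch. Ration. Mech. Anal. \textbf{145} (1998), 197--214.

\bibitem{Z} A. Zlato\v s, \emph{Maximal double-exponential growth for the Euler equation on the half-plane}, arXiv:2507.04198.

\end{thebibliography}

\end{document}
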